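\documentclass[10pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pout}{\psi_{\mathrm{out}}}
\newcommand{\pouth}{\widehat{\psi}_{\mathrm{out}}}
\newcommand{\Hac}{\mathcal{H}_{\mathrm{ac}}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bfseries A short proof of the Flux-Across-Surfaces Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bfseries Abstract.} The flux-across-surfaces theorem (FAST)
identifies the time-integrated probability flux through a distant surface with
the distribution of the outgoing momentum. D\"urr, Moser and Pickl proved it
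without an energy cutoff, both under conditions on the outgoing asymptote and
under conditions on the scattering state. We give a short proof of both results
which uses neither generalized eigenfunctions nor stationary phase estimates.
The main tool is Plancherel's theorem in the time variable. The hypotheses
become weaker: potentials may decay like $|x|^{-3-\epsilon}$, and the first
result needs no assumption at zero energy.}

\section{Introduction}

The flux-across-surfaces theorem (FAST) connects what a distant detector counts
with what scattering theory computes. Let $\psi=\Omega_+\pout$ be a scattering
state of one particle in a potential, let $\psi(t)=e^{-iHt}\psi$, and let
$j^\psi=\im(\overline{\psi}\,\nabla\psi)$ be the flux of this solution. For a
measurable set $\Sigma$ in the unit sphere $S^2$ put
$R\Sigma=\{R\omega:\omega\in\Sigma\}$ and
$C_\Sigma=\{p\omega:p>0,\ \omega\in\Sigma\}$. The FAST asserts that for every
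such $\Sigma$ and every $T\in\R$
\begin{equation}\label{fast}
\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}j^\psi\cdot d\sigma\,dt
=\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}|j^\psi\cdot d\sigma|\,dt
=\int_{C_\Sigma}|\pouth(k)|^2\,d^3k .
\end{equation}
The middle expression shows that inward flux is negligible in the limit. This
allows the left hand side to be read as a crossing probability.

Combes, Newton and Shtokhamer conjectured the FAST in 1975 \cite{CNS}. The free
case was settled in 1996 by Daumer, D\"urr, Goldstein and Zangh\`{\i}
\cite{DDGZ}, and a simpler proof of that case is in \cite{DT}. In 1997 Amrein
and Zuleta \cite{AZ} and Amrein and Pearson \cite{AP} treated short and long
range potentials, for states with an energy cutoff. Teufel, D\"urr and
M\"unch-Berndl \cite{TDM} removed the cutoff in 1999 by an eigenfunction
expansion, taking $\pout$ in Schwartz space. Dell'Antonio and Panati \cite{DP}
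extended that method to zero-energy resonances. Nagao \cite{N} obtained the
limit of the signed flux for potentials decaying faster than $|x|^{-3}$, and
Posilicano and Ugolini \cite{PU} gave a probabilistic approach to the signed
flux.

D\"urr, Moser and Pickl \cite{DMP} proved all of (\ref{fast}) for a class of
asymptotes $\pout$ with limited smoothness at $k=0$ (their Theorem~1). From this
they deduced (\ref{fast}) under conditions on $\psi$ itself (their Corollary~1).
Their argument needs bounds on two $k$-derivatives of the generalized
eigenfunctions, the pointwise estimates on the scattered wave from \cite{TDM},
a long stationary phase analysis for singular amplitudes, and a mapping lemma
for the wave operators.

We prove both results without any of these. The flux is bilinear in $\psi$ and
$\nabla\psi$, so it is enough to control these functions in $L^2$ over time and
over the sphere. The kernel of the free resolvent is bounded by
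$(2\pi|x-y|)^{-1}$ at every energy. By Plancherel's theorem in $t$, a wave
produced by a localized, square integrable source is therefore bounded in this
$L^2$ sense, uniformly in $R$. We use this one estimate in two ways. Forward in
time, it lets us replace a source by a test function, for which the FAST is an
explicit computation. Backward from $t=+\infty$, it shows that
$\psi(t)-e^{-iH_0t}\pout$ contributes no flux. The source $V\psi$ is square
integrable because $\psi$ has a bounded spectral density.

The individual tools are classical. The passage from resolvent bounds to
space-time bounds is Kato's \cite{K66}, and Lemma~\ref{lem:ros} rests on an
inequality of Rosenblum \cite{Ro}. Lemma~\ref{lem:lap} is a form of the
limiting absorption principle \cite{Ag,JK}. Lemma~\ref{lem:free} is the free
FAST, and it comes from \cite{DDGZ}, as does the idea of comparing fluxes in
$L^1$. The splitting into a free and a scattered wave is that of
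\cite{TDM,DMP}. The closest earlier work in method is \cite{AZ,AP} (see also
\cite{PU}), where fluxes are estimated by the Cauchy--Schwarz inequality, trace
inequalities and local decay. Our contribution is to combine these tools so
that neither an energy cutoff nor a pointwise rate of decay in time is needed.

Section~\ref{sec:frame} fixes the setting and states three elementary
estimates. In Section~\ref{sec:fast} we state and prove the FAST under
conditions on the asymptote (Theorem~\ref{thm:out}) and under conditions on the
scattering state (Theorem~\ref{thm:state}). All lemmas are proved in the
appendix.

\section{The mathematical framework}\label{sec:frame}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\R^3)$, $W^n$ for the Sobolev
space $W^{n,2}(\R^3)$, and $\jb{x}=(1+|x|^2)^{1/2}$. The Fourier transform is
$\widehat g(k)=(2\pi)^{-3/2}\int e^{-ik\cdot x}g(x)\,d^3x$. Fix
$s\in(\frac32,2]$ and put
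\[
\|g\|_s=\|\jb{x}^sg\|,\qquad L^2_s=\{g:\|g\|_s<\infty\}\subset L^1\cap L^2 .
\]
Let $H_0=-\frac12\Delta$ and $H=H_0+V$. Throughout, \emph{$V$ is real and
belongs to $L^2_s$}. This covers the potentials of \cite{DMP}, which form the
class $(V)_4$ of the following definition.

\begin{definition}
A real function $V\in L^2$ is in $(V)_n$ if it is locally H\"older continuous
outside a finite set of singularities and $V(x)=O(|x|^{-n-\epsilon})$ at
infinity for some $\epsilon>0$.
\end{definition}

Indeed $(V)_4\subset(V)_3$, and each $V\in(V)_3$ lies in $L^2_s$ if $s$ is
close enough to $\frac32$.

We use the following textbook facts \cite{RS}. The operator $H$ is self-adjoint
on $W^2$, and
\begin{equation}\label{sob}
\|g\|_\infty\le C\|g\|_{W^2}\le C'\|(H+i)g\| .
\end{equation}
Hence $t\mapsto\psi(t)$ is in $C^1(\R;W^2)$ if $\psi\in D(H^2)$. The wave
operator $\Omega_+=\text{s-}\lim_{t\to\infty}e^{iHt}e^{-iH_0t}$ exists, maps
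$L^2$ unitarily onto the absolutely continuous subspace $\Hac$ of $H$, and
satisfies $H\Omega_+=\Omega_+H_0$. Thus the spectral measure of $g=\Omega_+h$
has a density $\rho_g(E)$, which vanishes for $E<0$ and is otherwise given by
\begin{equation}\label{dens}
\rho_g(p^2/2)=p\int_{S^2}|\widehat h(p\omega)|^2\,d\omega .
\end{equation}

For $\im\lambda\ge0$ let $G(\lambda)$ be the integral operator with kernel
$e^{i\lambda|x-y|}/(2\pi|x-y|)$. For $\im\lambda>0$ it equals
$(H_0-\lambda^2/2)^{-1}$. We have
\begin{equation}\label{kernel}
\int\frac{d^3y}{|x-y|^2\jb{y}^{2s}}\le\frac{C}{\jb{x}^2},
\qquad\text{and hence}\qquad
|(G(\lambda)g)(x)|\le\frac{C\|g\|_s}{\jb{x}}
\end{equation}
uniformly in $\lambda$. To see the first bound, note that the region
$|x-y|\ge\jb{x}/2$ contributes $C\jb{x}^{-2}$, since $2s>3$. In the remaining
region $\jb{y}\ge\jb{x}/2$, and the contribution is $C\jb{x}^{1-2s}$. The second
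bound follows by the Cauchy--Schwarz inequality.

Let $S_R=\{|x|=R\}$ and $A_R=\{R-1<|x|<R+1\}$, with $R\ge2$. The first lemma is
a trace inequality.

\begin{lemma}\label{lem:trace}
There is a constant $C$, independent of $R$, such that for all $g\in W^2$
\[
\int_{S_R}\big(|g|^2+|\nabla g|^2\big)\,d\sigma
\le C\int_{A_R}\big(|g|^2+|\Delta g|^2\big)\,d^3x .
\]
\end{lemma}

The second lemma concerns the solution of $(i\partial_t-H_0)u=F$ with $u(a)=0$,
namely
\[
(D_aF)(t)=-i\int_a^te^{-iH_0(t-\tau)}F(\tau)\,d\tau ,\qquad t\in\R .
\]

\begin{lemma}\label{lem:duh}
Let $m(x)$ be a bounded function, $a\in\R$ and $F\in L^2(\R;L^2_s)$. Then
\[
\int_\R\|m\,(D_aF)(t)\|^2\,dt\le C\,\|m\jb{x}^{-1}\|^2\int_\R\|F(t)\|_s^2\,dt ,
\]
with $C$ depending only on $s$. For $m=1_{A_R}$ we have
$\|m\jb{x}^{-1}\|^2\le8\pi$, so the bound is uniform in $R$.
\end{lemma}

Our sources will lie in the space $X$ of functions $F(x,t)$ with
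\[
\|F\|_X^2=\int_\R\big(\|F(t)\|_s^2+\|\partial_tF(t)\|_s^2\big)\,dt<\infty .
\]
By truncation and mollification, $C_c^\infty(\R^4)$ is dense in $X$.

\begin{lemma}\label{lem:ros}
Let $\psi\in\Hac\cap D(H^2)$. If $(H+i)^2\psi$ has a bounded spectral density,
then the function $V(x)\psi(x,t)$ belongs to $X$.
\end{lemma}

\section{The flux-across-surfaces theorem}\label{sec:fast}

We begin with the conditions on the asymptote.

\begin{definition}
A function $f\in W^2$ is in $\mathcal A$ if $|f(k)|\le C\jb{k}^{-6}$ and
$\jb{k}^{4-|\gamma|}\partial^\gamma f\in L^2$ for $|\gamma|\le2$.
\end{definition}

This class contains the class $\mathcal G^+$ of \cite{DMP}. Among the
conditions defining $\mathcal G^+$ are the following bounds for $k\neq0$:
\[
|f|\le C\jb{k}^{-15},\qquad
|\partial^\gamma f|\le C\jb{k}^{-6}\quad(|\gamma|=1),\qquad
|\partial^\gamma f|\le C|k|^{-1}\jb{k}^{-4}\quad(|\gamma|=2).
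\]
They give $\jb{k}^{4-|\gamma|}|\partial^\gamma f|\le C|k|^{-1}\jb{k}^{-2}$,
which is square integrable on $\R^3$. The pointwise derivatives are also weak
derivatives on all of $\R^3$, because almost every line parallel to a
coordinate axis misses the origin.

\begin{theorem}\label{thm:out}
Let $V\in L^2_s$ be real and $\pouth\in\mathcal A$; for instance, let
$V\in(V)_4$ and $\pouth\in\mathcal G^+$. Then
$\psi(x,t)=(e^{-iHt}\Omega_+\pout)(x)$ is continuously differentiable on
$U\times\R$ for every open set $U$ on which $V$ is locally bounded, and
\textup{(\ref{fast})} holds for every measurable $\Sigma\subset S^2$ and every
$T\in\R$.
\end{theorem}

Next come the conditions on the scattering state.

\begin{definition}
A state $\psi\in\Hac\cap D(H^2)$ is in $\mathcal B$ if
$(H+i)^2e^{-iHt_0}\psi\in L^2_s$ for some $t_0\in\R$.
\end{definition}

This class contains the class $\mathcal G$ of \cite{DMP}, which consists of the
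time translates of the states $g\in\Hac\cap D(H^8)$ with $\jb{x}^2H^ng\in L^2$
for $0\le n\le8$ and $\jb{x}^4H^ng\in L^2$ for $0\le n\le3$.

As in \cite{DMP}, zero is called a resonance if $Hv=0$ has a solution
$v\notin L^2$ with $\jb{x}^{-\delta}v\in L^2$ for all $\delta>\frac12$. The
next lemma takes the place of the mapping lemma of \cite{DMP}. It is not used
for Theorem~\ref{thm:out}.

\begin{lemma}\label{lem:lap}
Let $V\in(V)_3\cap L^2_s$, and suppose that zero is neither an eigenvalue nor a
resonance of $H$. Then every $g\in\Hac\cap L^2_s$ has a bounded spectral
density.
\end{lemma}

\begin{theorem}\label{thm:state}
Let $V$ be as in Lemma~\ref{lem:lap} and $\psi\in\mathcal B$; for instance, let
$V\in(V)_4$, with no eigenvalue or resonance at zero, and $\psi\in\mathcal G$.
Then \textup{(\ref{fast})} holds with $\pout=\Omega_+^{-1}\psi$ for every
measurable $\Sigma\subset S^2$ and every $T\in\R$.
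\end{theorem}

\begin{remark}
Theorems~\ref{thm:out} and~\ref{thm:state} contain Theorem~1 and Corollary~1 of
\cite{DMP}, respectively. Theorem~\ref{thm:out} allows an eigenvalue or a
resonance at zero. It does not supersede \cite{DP}, because in the resonant
case a localized state typically has an unbounded $\pouth$. We do not reprove
the mapping properties of the wave operators found in \cite{DMP}, since the
FAST turns out not to need them.
\end{remark}

Both proofs use the following way of comparing fluxes. For $u\in C(\R;W^2)$
define the seminorm $[u]\in[0,\infty]$ by
\[
[u]^2=\limsup_{R\to\infty}\int_1^\infty\!\!\int_{S_R}
\big(|u|^2+|\nabla u|^2\big)\,d\sigma\,dt .
\]
By Lemma~\ref{lem:trace} and dominated convergence, for any interval $I$,
\begin{equation}\label{finite}
\int_I\|u(t)\|_{W^2}^2\,dt<\infty\quad\Longrightarrow\quad
\lim_{R\to\infty}\int_I\int_{S_R}\big(|u|^2+|\nabla u|^2\big)\,d\sigma\,dt=0 .
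\end{equation}
So the lower limit $1$ in the definition of $[u]$ may be replaced by any
$T\in\R$. If $u\in C^1(\R;W^2)$ and $F=(i\partial_t-H_0)u$, then
$\Delta u=2(F-i\partial_tu)$. Lemma~\ref{lem:trace} then gives, for every $T$,
\begin{equation}\label{shell}
[u]^2\le C\limsup_{R\to\infty}\int_T^\infty\!\!\int_{A_R}
\big(|u|^2+|\partial_tu|^2+|F|^2\big)\,d^3x\,dt ,
\end{equation}
with an absolute constant $C$.

A classical particle with momentum $k=p\omega$ reaches the point $R\omega$ at
time $R/p$. Accordingly we put
\[
J^u_R(p\omega)=R^3p^{-4}\,\omega\cdot j^u(R\omega,R/p)\quad\text{for }0<p<R,
\qquad J^u_R(p\omega)=0\quad\text{for }p\ge R .
\]
The factor is chosen so that the substitution $(x,t)=(R\omega,R/p)$ turns
$j^u\cdot d\sigma\,dt$ on $S_R\times(1,\infty)$ into $J^u_R\,d^3k$.

\begin{definition}
We say that $u$ \emph{radiates} $\phi\in L^2$ if $[u]<\infty$ and
$J^u_R\to|\widehat\phi|^2$ in $L^1(\R^3)$ as $R\to\infty$.
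\end{definition}

\emph{It suffices to show that the solution $\psi$ radiates $\pout$.} Indeed,
the integrals of $J_R^\psi$ and of $|J_R^\psi|$ over $C_\Sigma$ then both tend
to $\int_{C_\Sigma}|\pouth|^2\,d^3k$. This is (\ref{fast}) for $T=1$, and
(\ref{finite}) extends it to every $T$.

Since $|j^u-j^v|\le|u-v||\nabla u|+|v||\nabla(u-v)|$, the Cauchy--Schwarz
inequality gives
\[
\limsup_{R\to\infty}\|J_R^u-J_R^v\|_{L^1}\le[u-v]\,\big([u]+[v]\big)
\]
whenever $[u]$ and $[v]$ are finite. Consequently:
\begin{equation}\label{stable}
\text{if $u_n$ radiates $\phi_n$, \ $[u-u_n]\to0$ \ and \ $\|\phi-\phi_n\|\to0$,
\ then $u$ radiates $\phi$.}
\end{equation}

\begin{lemma}\label{lem:free}
If $\phi$ is a Schwartz function, then $e^{-iH_0t}\phi$ radiates $\phi$.
\end{lemma}

We extend this to waves produced by a source in $X$.

\begin{proposition}\label{prop}
Let $u\in C^1(\R;W^2)$ vanish for large negative $t$. Suppose that
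$F=(i\partial_t-H_0)u\in X$ and that $\|u(t)-e^{-iH_0t}\phi\|\to0$ as
$t\to\infty$. Then $u$ radiates $\phi$.
\end{proposition}

\begin{proof}
We first show that every $w\in C^1(\R;W^2)$ which vanishes for $t\le a$ and has
$Q=(i\partial_t-H_0)w\in X$ satisfies
\begin{equation}\label{apriori}
[w]+\sup_t\|w(t)\|\le C\|Q\|_X ,
\end{equation}
with $C$ depending only on $s$. By Duhamel's formula,
$w(t)=(D_aQ)(t)=-i\int_0^\infty e^{-iH_0\tau}Q(t-\tau)\,d\tau$, and therefore
$\partial_tw=D_a\partial_tQ$. Now (\ref{shell}) and Lemma~\ref{lem:duh} with
$m=1_{A_R}$ give the bound on $[w]$. Lemma~\ref{lem:duh} with $m=\jb{x}^{-s}$
gives
\[
\|w(t)\|^2=2\im\int_a^t\langle w,Q\rangle\,d\tau
\le2\int_\R\|\jb{x}^{-s}w\|\,\|Q\|_s\,d\tau\le C\|Q\|_X^2 ,
\]
which completes the proof of (\ref{apriori}).

Choose $F_n\in C_c^\infty(\R^4)$ with $F_n\to F$ in $X$. Let $u_n=D_{a_n}F_n$,
where $F_n$ vanishes for $t\le a_n$. For large $t$ we have
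$u_n(t)=e^{-iH_0t}\phi_n$, where $\phi_n=-i\int e^{iH_0\tau}F_n(\tau)\,d\tau$
is a Schwartz function. Apply (\ref{apriori}) to $w=u-u_n$. By (\ref{finite}),
$[w]=[u-e^{-iH_0t}\phi_n]$. Moreover $\|w(t)\|\to\|\phi-\phi_n\|$ as
$t\to\infty$. Hence
\[
[u-e^{-iH_0t}\phi_n]+\|\phi-\phi_n\|\le C\|F-F_n\|_X\to0 ,
\]
and the claim follows from Lemma~\ref{lem:free} and (\ref{stable}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Put $f=\pouth$, $\alpha(t)=e^{-iH_0t}\pout$ and $\beta(t)=\psi(t)-\alpha(t)$.
Since $\jb{k}^4f\in L^2$, we have $\pout\in D(H_0^2)$ and $\psi\in D(H^2)$. So
$\alpha$, $\psi$ and $\beta$ are in $C^1(\R;W^2)$.

\emph{Differentiability.} By (\ref{sob}), $\psi$ and $\partial_t\psi$ are
continuous in $t$ with values in the bounded continuous functions. Hence
$\Delta\psi=2(V\psi-i\partial_t\psi)$ is continuous in $t$ with values in
$L^\infty(B)$, for each ball $B$ with $\overline B\subset U$. On $B$, the
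function $\psi(t)$ is a harmonic function plus the Newton potential of
$1_B\Delta\psi(t)$. This gives the usual interior bound of the $C^1$ norm on a
smaller ball by the $L^\infty(B)$ norms of the function and its Laplacian.
Applying the bound to $\psi(t)-\psi(t')$ shows that $\nabla\psi$ is jointly
continuous in $(x,t)$.

\emph{The free wave.} Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le0$ and
$\chi=1$ for $t\ge1$. Then $(i\partial_t-H_0)(\chi\alpha)=i\chi'\alpha$. The
Fourier transforms of $\alpha(t)$ and $i\partial_t\alpha(t)$ are
$e^{-it|k|^2/2}f$ and $\frac12|k|^2e^{-it|k|^2/2}f$. By the Leibniz rule, their
$W^2$ norms are at most
$C\sum_{|\gamma|\le2}\|\jb{k}^{4-|\gamma|}\partial^\gamma f\|$ for $0\le t\le1$.
Thus $\jb{x}^2\alpha$ and $\jb{x}^2\partial_t\alpha$ are bounded in $L^2$ on this
interval, and $i\chi'\alpha\in X$. By Proposition~\ref{prop}, $\chi\alpha$
radiates $\pout$. Hence so does $\alpha$.

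\emph{The scattered wave.} By (\ref{dens}), the spectral density of
$(H+i)^2\psi=\Omega_+(H_0+i)^2\pout$ at $E=p^2/2$ is at most
$Cp\jb{p}^8\jb{p}^{-12}$, which is bounded. So $V\psi\in X$ by
Lemma~\ref{lem:ros}. We have $(i\partial_t-H_0)\beta=V\psi$, and
$\|\beta(t)\|\to0$ as $t\to\infty$ by the definition of $\Omega_+$. Fix $T$. For
$t,a>T$, Duhamel's formula reads
\[
D_a\big(1_{(T,\infty)}V\psi\big)(t)=\beta(t)-e^{-iH_0(t-a)}\beta(a) ,
\]
and the right hand side tends to $\beta(t)$ in $L^2$ as $a\to\infty$.
Lemma~\ref{lem:duh} and Fatou's lemma give
\[
\int_T^\infty\!\!\int_{A_R}|\beta|^2\,d^3x\,dt
\le C\int_T^\infty\|V\psi(t)\|_s^2\,dt ,
\]
with $C$ independent of $R$ and $T$. Replacing $\pout$ by $-iH_0\pout$ replaces
$\psi$ and $\beta$ by $\partial_t\psi$ and $\partial_t\beta$, so the same
argument bounds $\partial_t\beta$ in terms of $V\partial_t\psi$. By
(\ref{shell}),
\[
[\beta]^2\le C\int_T^\infty
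\big(\|V\psi(t)\|_s^2+\|V\partial_t\psi(t)\|_s^2\big)\,dt .
\]
The left hand side does not depend on $T$, and the right hand side tends to
zero as $T\to\infty$. Hence $[\psi-\alpha]=0$, and $\psi$ radiates $\pout$ by
(\ref{stable}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
Choose $t_0$ so that $g=(H+i)^2\psi_0\in L^2_s$, where $\psi_0=\psi(t_0)$. By
Lemma~\ref{lem:lap}, $g$ has a bounded spectral density. The vector
$(H+i)^2\psi$ has the same density, so $V\psi\in X$ by Lemma~\ref{lem:ros}.

We switch the solution on at time $t_0$. For $\tau=t-t_0\ge0$ put
\[
v(t)=e^{-\tau}\big(\psi_0-i\tau(H+i)\psi_0\big),\qquad u(t)=\psi(t)-v(t),
\]
and put $u(t)=0$ for $t<t_0$. Since $v(t_0)=\psi_0$ and
$\partial_tv(t_0)=-iH\psi_0$, we have $u\in C^1(\R;W^2)$. Direct
differentiation gives $(i\partial_t-H)v=i\tau e^{-\tau}g$, so
\[
(i\partial_t-H_0)u=1_{\{\tau\ge0\}}\big(V\psi-Vv-i\tau e^{-\tau}g\big).
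\]
This source belongs to $X$: it is continuous at $t_0$, we have $V\psi\in X$ and
$g\in L^2_s$, and $v$ and $\partial_tv$ decay exponentially in
$W^2\subset L^\infty$. The decay of $v$ also shows that
$\|u(t)-e^{-iH_0t}\pout\|\to0$ and, by (\ref{finite}), that $[\psi-u]=0$. By
Proposition~\ref{prop}, $u$ radiates $\pout$. By (\ref{stable}), so does $\psi$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
For $h\in W^1$ the divergence theorem and $\operatorname{div}(x/|x|)\ge0$ give
\[
\int_{S_R}|h|^2\,d\sigma
=-\int_{|x|>R}\operatorname{div}\Big(\frac{x}{|x|}|h|^2\Big)\,d^3x
\le2\|h\|\,\|\nabla h\| .
\]
Let $\theta(x)=\theta_0(|x|-R)$, where $\theta_0\in C_c^\infty(-1,1)$ is real
and equals $1$ near $0$. The derivatives of $\theta$ are bounded uniformly in
$R\ge2$. Apply the inequality to $\theta^2g$ and to its first derivatives.
Writing $M=\int_{A_R}(|g|^2+|\Delta g|^2)\,d^3x$, we find that the left hand
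side in the lemma is at most
\[
C\|\theta^2g\|_{W^2}^2\le C\big(\|\theta^2g\|^2+\|\Delta(\theta^2g)\|^2\big)
\le C\big(M+\|\theta\nabla g\|^2\big).
\]
Finally, $\|\theta\nabla g\|^2
=-\int\overline g\,(\theta^2\Delta g+2\theta\nabla\theta\cdot\nabla g)\,d^3x
\le CM+\frac12\|\theta\nabla g\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duh}]
We may take $a=0$. By time reversal, $F(t)\mapsto\overline{F(-t)}$, it suffices
to integrate over $t>0$. Let $u=D_0F$, and note that $\|u(t)\|=O(\sqrt t)$. For
$z=E+i\epsilon$ with $\epsilon>0$ put
$\widetilde u(z)=\int_0^\infty e^{izt}u(t)\,dt$, and define $\widetilde F(z)$
likewise. Fubini's theorem gives
$\widetilde u(z)=-(H_0-z)^{-1}\widetilde F(z)$. By (\ref{kernel}),
\[
\|m\widetilde u(z)\|^2\le C\|m\jb{x}^{-1}\|^2\,\|\widetilde F(z)\|_s^2 .
\]
Integrate over $E\in\R$ and apply Plancherel's theorem on both sides:
\[
\int_0^\infty e^{-2\epsilon t}\|mu(t)\|^2\,dt
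\le C\|m\jb{x}^{-1}\|^2\int_0^\infty e^{-2\epsilon t}\|F(t)\|_s^2\,dt .
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ros}]
Let $g\in\Hac$ have a bounded spectral density and let $\eta\in L^2$. The
projection of $\eta$ onto the cyclic subspace of $g$ is $\overline b(H)g$ for
some function $b$ with $\int|b|^2\rho_g\,dE\le\|\eta\|^2$. Then
$\langle\eta,e^{-iHt}g\rangle=\int e^{-iEt}b\rho_g\,dE$, and Plancherel's
theorem gives Rosenblum's inequality
\[
\int_\R|\langle\eta,e^{-iHt}g\rangle|^2\,dt=2\pi\int|b|^2\rho_g^2\,dE
\le2\pi\|\rho_g\|_\infty\|\eta\|^2 .
\]
By (\ref{sob}) there are vectors $\eta_x$ with $\sup_x\|\eta_x\|<\infty$ such
that $h(x)=\langle\eta_x,(H+i)h\rangle$ for all $h\in W^2$. Apply the inequality
with $\eta=\eta_x$ to $g=(H+i)\psi$ and to $g=(H+i)H\psi$. The densities of
both are bounded by that of $(H+i)^2\psi$. We obtain
\[
\sup_x\int_\R\big(|\psi(x,t)|^2+|\partial_t\psi(x,t)|^2\big)\,dt<\infty .
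\]
Multiply the time integral by $\jb{x}^{2s}V(x)^2$ and integrate over $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lap}]
We use the classical theorem that $H$ has no positive eigenvalues if
$V\in(V)_2$ (Kato \cite{K59} together with unique continuation; see also
\cite[Section XIII.13]{RS}).

For $\im\lambda\ge0$ consider $K(\lambda)=VG(\lambda)$ as an operator on
$L^2_s$. It is unitarily equivalent to the operator on $L^2$ with kernel
\[
\jb{x}^sV(x)\,\frac{e^{i\lambda|x-y|}}{2\pi|x-y|}\,\jb{y}^{-s} .
\]
By (\ref{kernel}), this kernel is dominated by a square integrable function
that does not depend on $\lambda$. So $K(\lambda)$ is compact and norm
continuous in $\lambda$. For the same reason $\jb{x}^{-s}G(\lambda)\jb{x}^{-s}$
is uniformly bounded and norm continuous on $L^2$.

\emph{$\|K(\lambda)\|\to0$ as $\lambda\to+\infty$.} Restrict the kernel to the
set where $|x-y|\le L$ and $\jb{x}^s|V(x)|\le L$. As $L\to\infty$, the error
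tends to zero in Hilbert--Schmidt norm, uniformly in $\lambda$. What remains is
a product of two bounded multiplication operators and the convolution with
Fourier multiplier $2\int_0^Le^{i\lambda r}|k|^{-1}\sin(|k|r)\,dr$. One
integration by parts bounds this multiplier by $4L/\lambda$.

\emph{$1+K(\lambda)$ is injective for $\lambda\ge0$.} Let $h\in L^2_s$ satisfy
$h+K(\lambda)h=0$, and put $v=G(\lambda)h$. Then $|v|\le C\jb{x}^{-1}$ and
$(H_0-\lambda^2/2)v=h=-Vv$. In particular, if $v\in L^2$, then $v\in W^2$. If
$\lambda=0$, a nonzero $v$ would make zero an eigenvalue or a resonance. If
$\lambda>0$, then
\[
\pi\lambda\int_{S^2}|\widehat h(\lambda\omega)|^2\,d\omega
=\im\langle h,G(\lambda)h\rangle=-\im\int V|v|^2\,d^3x=0 .
\]
So the continuous function $\widehat h\in W^1$ vanishes on the sphere
$|k|=\lambda$. Hardy's inequality in the radial variable gives
$\widehat h/(|k|^2-\lambda^2)\in L^2$. Hence the functions
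$(H_0-\lambda^2/2-i\epsilon)^{-1}h$ stay bounded in $L^2$ as
$\epsilon\downarrow0$, and their pointwise limit $v$ lies in $L^2$. A nonzero
$v$ would be an eigenfunction with positive eigenvalue. In both cases $v=0$,
and so $h=0$.

By the Fredholm alternative, $(1+K(\lambda))^{-1}$ exists and is continuous
near each $\lambda\ge0$. By the decay of $\|K(\lambda)\|$, it is bounded on
$[0,\infty)$. For nonreal $z=\lambda^2/2$ with $\im\lambda>0$ we have
$(H-z)G(\lambda)=1+K(\lambda)$. Therefore, for almost every $E=\lambda^2/2>0$,
\[
\pi\rho_g(E)=\lim_{\epsilon\downarrow0}\im\langle g,(H-E-i\epsilon)^{-1}g\rangle
=\im\big\langle g,G(\lambda)(1+K(\lambda))^{-1}g\big\rangle\le C\|g\|_s^2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
For $t\ge1$ the explicit free propagator gives
\[
u(x,t)=(e^{-iH_0t}\phi)(x)=(it)^{-3/2}e^{i|x|^2/2t}\,g_t(x/t),
\]
where $g_t$ is the Fourier transform of $e^{i|y|^2/2t}\phi(y)$. The family
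$(g_t)_{t\ge1}$ is bounded in Schwartz space, so
$|g_t(k)|+|\nabla g_t(k)|\le C\jb{k}^{-3}$. Also $g_t\to\widehat\phi$ pointwise
as $t\to\infty$. For $k=p\omega$ with $p<R$ and $t=R/p$ we compute
\[
J_R^u(k)=|g_t(k)|^2
+R^{-1}\im\big(\overline{g_t(k)}\;\omega\cdot\nabla g_t(k)\big).
\]
By dominated convergence this tends to $|\widehat\phi|^2$ in $L^1$. The same
substitution turns $t^{-3}\,d\sigma\,dt$ into $p\,dp\,d\omega$, so
$[u]^2\le C\int_0^\infty p\jb{p}^2\jb{p}^{-6}\,dp<\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa (4)} \textbf{2} (1975),
151--218.

\bibitem{AP} W. O. Amrein, D. B. Pearson, Flux and scattering into cones for
long range and singular potentials, \emph{J. Phys. A} \textbf{30} (1997),
5361--5379.

\bibitem{AZ} W. O. Amrein, J. L. Zuleta, Flux and scattering into cones in
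potential scattering, \emph{Helv. Phys. Acta} \textbf{70} (1997), 1--15.

\bibitem{CNS} J.-M. Combes, R. G. Newton, R. Shtokhamer, Scattering into cones
and flux across surfaces, \emph{Phys. Rev. D} \textbf{11} (1975), 366--372.

\bibitem{DDGZ} M. Daumer, D. D\"urr, S. Goldstein, N. Zangh\`{\i}, On the
flux-across-surfaces theorem, \emph{Lett. Math. Phys.} \textbf{38} (1996),
103--116.

\bibitem{DP} G. F. Dell'Antonio, G. Panati, The flux-across-surfaces theorem
and zero-energy resonances, \emph{J. Stat. Phys.} \textbf{116} (2004),
1161--1180.

\bibitem{DMP} D. D\"urr, T. Moser, P. Pickl, The flux-across-surfaces theorem
under conditions on the scattering state, arXiv:math-ph/0408014.

\bibitem{DT} D. D\"urr, S. Teufel, On the role of the flux in scattering
theory, in \emph{Stochastic Processes, Physics and Geometry: New Interplays I},
Canadian Mathematical Society Conference Proceedings.

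\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators
and time-decay of the wave functions, \emph{Duke Math. J.} \textbf{46} (1979),
583--611.

\bibitem{K59} T. Kato, Growth properties of solutions of the reduced wave
equation with a variable coefficient, \emph{Comm. Pure Appl. Math.}
\textbf{12} (1959), 403--425.

\bibitem{K66} T. Kato, Wave operators and similarity for some non-selfadjoint
operators, \emph{Math. Ann.} \textbf{162} (1966), 258--279.

\bibitem{N} T. Nagao, On the flux-across-surfaces theorem for short-range
potentials, \emph{Ann. Henri Poincar\'e} \textbf{5} (2004), 119--133.

\bibitem{PU} A. Posilicano, S. Ugolini, Scattering into cones and flux across
surfaces in quantum mechanics: a pathwise probabilistic approach,
arXiv:math-ph/0207042.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics},
Vols. II--IV, Academic Press, 1975--1979.

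\bibitem{Ro} M. Rosenblum, Perturbation of the continuous spectrum and unitary
equivalence, \emph{Pacific J. Math.} \textbf{7} (1957), 997--1010.

\bibitem{TDM} S. Teufel, D. D\"urr, K. M\"unch-Berndl, The flux-across-surfaces
theorem for short range potentials and wave functions without energy cutoffs,
\emph{J. Math. Phys.} \textbf{40} (1999), 1901--1922.

\end{thebibliography}

\end{document}
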